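\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\jet}{jet}
\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ch}{char}
\def\P{\mathbb{P}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Hypersurfaces with a high-dimensional singular locus: the largest component in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\it Classification codes:} 14J70, 14N05 (primary), 14J17, 14C05 (secondary).

\begin{abstract}
For $1\leq b\leq n-1$, let $X$ be the space of degree-$l$ hypersurfaces in $\P^n$ having a singular locus of dimension $b$ or more. We find the dimension of $X$ and all its components of maximal dimension, for all $n,b,l$ and in every characteristic. Slavov proved that for large $l$ the hypersurfaces singular along a $b$-plane form the only such component, and expected this for all $l$. We show that it holds whenever $l\geq b+2$ or $n\geq 3b$, and that the bound $b+2$ is sharp. When it fails, there is exactly one other component of maximal dimension, which we describe.
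\end{abstract}

\section{Introduction}

We work over an algebraically closed field $k$ of arbitrary characteristic. Given integers $1\leq b\leq n-1$ and $l\geq 2$, we study the closed set
\[X=\{[F]\in\P(k[x_0,\dots,x_n]_l)\mid \dim V(F)_{\sing}\geq b\}.\]
Let $X^1\subset X$ be the set of hypersurfaces singular along some $b$-plane.

Slavov \cite[Theorem 1.1]{S} proved that $X^1$ is the only component of $X$ of maximal dimension once $l$ exceeds a computable bound depending on $n$, $b$ and $\ch k$. He expected the same for every $l\geq 2$; this is Conjecture 1.4 in \cite{T}. Tseng \cite[Theorem 1.6]{T} proved it for $b=1$ in characteristics $0$ and $2$, when $l=5$ or $l\geq 7$. Both proofs use Poonen's method \cite{Po} of decoupling partial derivatives in positive characteristic. For general $b$, Pukhlikov \cite{Pu} gave lower bounds for the codimension of $X$ over $\mathbb{C}$.

We settle the question for all $n,b,l$. The singular locus of a quadric is linear as a set, so $X=X^1$ when $l=2$, and we assume from now on that $l\geq 3$. Put $J=\lfloor (n-b)/2\rfloor$. For $0\leq j\leq J$, define
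\begin{multline*}
Y_j=\{[F]\mid F\in I_M+I_L^2\ \text{for some linear subspaces}\ L\subset M\subset\P^n\\
\text{with}\ \dim L=b+j,\ \dim M=n-j\}.
\end{multline*}
By Lemma \ref{Yj}, this is an irreducible closed subset of $X$, whose codimension in the space of all hypersurfaces is
\[\delta_j=\binom{l+b+j}{l}+(n-b-2j)\left(\binom{l-1+b+j}{l-1}-b-j-1\right)-j(n+1-j).\]
We have $Y_0=X^1$. If $n-b$ is even, $Y_J$ consists of the hypersurfaces that contain a linear space of dimension $(n+b)/2$. If $n-b$ is odd, it consists of those whose equation is divisible by the square of a linear form on some linear space of dimension $(n+b+1)/2$.

\begin{theorem}\label{main}
For all $1\leq b\leq n-1$ and $l\geq 3$, and in every characteristic,
\[\codim X=\min(\delta_0,\delta_J).\]
The irreducible components of $X$ of maximal dimension are exactly those $Y_j$, $j\in\{0,J\}$, for which $\delta_j$ attains this minimum. If $J\geq 1$, then $Y_0\neq Y_J$.
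\end{theorem}

Comparing the two numbers gives the following.

\begin{corollary}\label{ranges}
Let $l\geq 3$.
\begin{itemize}
\item[a)] If $l\geq b+2$ or $n\geq 3b$, then $X^1$ is the only component of $X$ of maximal dimension. In particular, this always holds when $b=1$.
\item[b)] If $b=n-2$ and $l\leq b+1$, then the hypersurfaces containing a hyperplane form a component of maximal dimension. It is larger than $X^1$, except for cubics in $\P^4$, where the dimensions are equal.
\item[c)] If $n-b\geq 2$ and $b\geq (l-1)(n-b+1)$, then $Y_J$ is the only component of maximal dimension.
\end{itemize}
\end{corollary}

So the conjecture is true for $b=1$ and false for every $b\geq 2$, where $b+2$ is the best degree bound that is independent of $n$. The failure alone is an elementary dimension count, and the count giving $\delta_1$ is already contained in \cite[Proposition 1.2(iii)]{Pu}. The content of Theorem \ref{main} is that $Y_0$ and $Y_J$ have no other competitor.

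Let $X^2$ be the closure of the set of hypersurfaces singular along an integral $b$-dimensional quadric. Our method also gives the next statement, which is \cite[Theorem 1.2]{S} in positive characteristic (with a bound depending on $\ch k$) and was left open there in characteristic $0$.

\begin{theorem}\label{second}
There is a computable $l_0(n,b)$ such that, for $l\geq l_0(n,b)$ and in every characteristic, $X^2$ is the only component of $X$ of second largest dimension.
\end{theorem}

Here is an outline of the proof of Theorem \ref{main}. Call a form \emph{primitive} if restricting it to a hyperplane never raises the dimension of its singular locus. We show that the conjecture is correct for primitive forms (Proposition \ref{key}). Every form becomes primitive on a suitable linear subspace, and this is how the $Y_j$ arise.

As in \cite{Pu} and \cite{T}, we sort the components $C$ of the singular locus by their linear span. Let $m$ be the codimension of the span. When $m$ is large, we bound the dimension of a family of forms through its tangent space. This is a linear system whose $1$-jets have small rank along $C$, and such systems can be estimated by the classical induction on hyperplane sections (Castelnuovo's method, or the Horace method of \cite{Hi}). No information about the moduli of $C$ is needed.

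When $m$ is small, the tangent space estimate is too weak, and we use primitivity. We show that the $m$ derivatives of $F$ normal to the span cannot be deformed by adding forms pulled back under a suitable linear projection. Testing against pulled-back forms is a device of Pukhlikov (see \cite[Section 2.3]{Pu}); here it is applied while $C$ is allowed to move.

\section{Notation}

It will be convenient to use affine cones. A \emph{cone} in a vector space $E$ is a closed subset stable under scaling, with its reduced structure. We write $k[E]_d$ for the space of forms of degree $d$ on $E$, and $\HF_C(d)=\codim (I_C)_d$ for the Hilbert function of a cone $C$. The codimension of a set of forms is always taken in the full space of forms. Put $h(t,d)=\binom{t+d-1}{d}$ for $d\geq 0$ and $h(t,d)=0$ for $d<0$. For $t\geq 2$ and all $d$,
\begin{equation}\label{pascal}
h(t,d)=h(t-1,d)+h(t,d-1).
\end{equation}

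For $F\in k[E]_d$ and $v\in E$, let $\jet_vF=(F(v),dF_v)$, and let
\[\Sigma(F)=\{v\in E\mid \jet_vF=0\}.\]
In particular, $\Sigma(0)=E$. For a linear subspace $T\subset k[E]_d$ and a cone $C$, set
\[\rk_vT=\dim\jet_v(T),\qquad \rk_CT=\max_{v\in C}\rk_vT.\]
If $C$ is irreducible, the maximum is attained on a dense open subset of $C$.

If $v\neq0$ and $T\supset G\cdot k[E]_e$ with $e\geq 1$ and $G(v)\neq 0$, then $\rk_vT=\dim E$. If $\rk_vT=\dim E$ for all $v\notin C$, then a general $F\in T$ has $\Sigma(F)\subset C$, because $\dim\P(E)<\dim E$.

We use the abbreviations
\[N=\dim E=n+1,\qquad s=b+1\geq 2,\qquad c=N-s,\qquad h_i=h(s,l-i).\]
Finally, let
\[\alpha(N,t)=h(t,l)+(N-t)\bigl(h(t,l-1)-t\bigr),\]
so that $\delta_j=\alpha(N-j,s+j)-j(N-j)$. For $1\leq t<N$, (\ref{pascal}) gives
\begin{equation}\label{monotone}
\alpha(N,t+1)-\alpha(N,t)=(N-t)\bigl(h(t+1,l-2)-1\bigr)+t+1>0.
\end{equation}

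\section{The incidence correspondences}

In this section we compute the dimension of $Y_j$, prove a constraint on the tangent space to any family of singular forms, and state the key estimate.

\subsection{The loci $Y_j$}

\begin{lemma}\label{Yj}
For $0\leq j\leq J$, the set $Y_j$ is an irreducible closed subset of $X$, and its codimension in $\P(k[E]_l)$ is $\delta_j$. If $j\geq 1$, then $Y_j\neq Y_0$.
\end{lemma}

\begin{proof}
Put $t=s+j$ and $u=c-2j$. The flags $L\subset M\subset E$ with $\dim L=t$ and $\dim M=N-j$ form an irreducible projective variety of dimension $tu+j(N-j)$. The spaces $W=(I_M+I_L^2)_l$ have codimension $h(t,l)+u\,h(t,l-1)$ and form a vector bundle over it. The image of this bundle in $k[E]_l$ is the cone over $Y_j$. So $Y_j$ is closed and irreducible, and it has codimension $\delta_j$ provided that the map from the bundle is generically finite.

Choose coordinates $x_1,\dots,x_t,z_1,\dots,z_u,y_1,\dots,y_j$ with $M=V(y)$ and $L=V(y,z)$. Each $F\in W$ is congruent to some $\sum y_iG_i(x)$ modulo $(y,z)^2$, and
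\[C_F:=\Sigma(F)\cap L=V(G_1,\dots,G_j)\subset L\]
has dimension at least $s$. Thus $Y_j\subset X$. For $F$ in a dense open $W'\subset W$, the $G_i$ define a smooth complete intersection in $\P(L)$. It has positive dimension and $\deg G_i\geq 2$, so $C_F$ is irreducible and spans $L$.

We claim that $C_F$ is a component of $\Sigma(F)$ for general $F\in W'$. The family of the $C_F-\{0\}$ is smooth, hence open, over $W'$. By semicontinuity of fiber dimension, it is therefore enough to find one $F\in W'$ and one nonzero $v\in C_F$ with $\dim_v\Sigma(F)=s$. Take
\[F=\sum y_iG_i(x)+x_1^{l-2}q(z),\]
with the $G_i$ general and $q$ a quadratic form on $k^u$ with $\Sigma(q)=\{0\}$. At a point of $\Sigma(F)$ with $x_1\neq 0$, the $y$-derivatives give $G_i=0$. Then $F$ and its $z$-derivatives give $z=0$, and the $x$-derivatives give $\sum y_i\,dG_i=0$, so $y=0$. This proves the claim.

For general $F\in W$, therefore, $L$ is the span of a component of $\Sigma(F)$. Also $M=\bigcap_{v\in L}\ker dF_v$, since the $G_i$ are linearly independent. This gives generic finiteness.

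If $j\geq 1$, the component $C_F$ is not linear. If $j=0$, then $\rk_vW=N$ for all $v\notin L$, so a general $F\in W$ has $\Sigma(F)=L$. Hence $Y_j\neq Y_0$ for $j\geq 1$.
\end{proof}

\subsection{The tangent space to a family of singular forms}

\begin{lemma}\label{tangent}
Let $Z\subset k[E]_l$ be an irreducible locally closed subvariety, and $\Lambda\subset E$ a linear subspace. For all $F$ in a dense open subset of $Z$, and every irreducible cone $C\subset\Sigma(F)\cap\Lambda$, the tangent space $T_FZ\subset k[E]_l$ satisfies
\[\codim T_FZ=\codim Z\qquad\text{and}\qquad \rk_C(T_FZ)\leq\dim\Lambda-\dim C.\]
\end{lemma}

\begin{proof}
Let $\Omega\subset Z\times\Lambda$ be defined by the equations $\jet_vF=0$. After shrinking $Z$, we may assume that $Z$ is smooth and $\Omega\to Z$ is flat. For $v\in C$, flatness gives $\dim_{(F,v)}\Omega\geq\dim Z+\dim C$. The differentials at $(F,v)$ of the equations of $\Omega$ restrict on $T_FZ\oplus 0$ to the map $G\mapsto\jet_vG$. So at least $\rk_v(T_FZ)$ of them are linearly independent, and
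\[\dim_{(F,v)}\Omega\leq\dim Z+\dim\Lambda-\rk_v(T_FZ).\qedhere\]
\end{proof}

\subsection{Primitive forms and linear spans}\label{spans}

Let $H\subset E$ be a hyperplane. The cone $\Sigma(F)\cap H$ is cut out of $\Sigma(F|_H)$ by one homogeneous equation of positive degree, so
\begin{equation}\label{jump}
\dim\Sigma(F|_H)\leq\dim\Sigma(F)+1.
\end{equation}
Thus $F$ is primitive exactly when equality holds for no $H$.

\begin{proposition}\label{key}
Let $E$ be any vector space, of dimension $N$, and let $2\leq s\leq N$ and $l\geq 3$. Consider the primitive $F\in k[E]_l$ such that $\Sigma(F)$ has dimension $s$ and contains no $s$-dimensional linear subspace. They lie in a closed set of codimension greater than $\alpha(N,s)$.
\end{proposition}

For such an $F$, an $s$-dimensional component of $\Sigma(F)$ spans a subspace $\Lambda$ with
\[\dim\Lambda=s+r,\qquad \codim_E\Lambda=m,\qquad r+m=c,\qquad r\geq 1.\]
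Fix such a $\Lambda$. Let $P_\Lambda$ be the set of primitive $F$ with $\dim\Sigma(F)=s$ for which some $s$-dimensional component of $\Sigma(F)$ has span $\Lambda$. These components have bounded degree by B\'ezout's theorem, so they vary in a family of finite type, and $P_\Lambda$ is constructible by Chevalley's theorem.

The subspace $\Lambda$ moves in a Grassmannian of dimension $m(s+r)$, so $\GL(E)\cdot P_\Lambda$ has codimension at least $\codim P_\Lambda-m(s+r)$. Since $\alpha(N,s)=h_0+ch_1-s(r+m)$, Proposition \ref{key} will follow from
\begin{equation}\label{goal}
\codim P_\Lambda>h_0+ch_1+r(m-s).
\end{equation}
We prove this for $m<s$ in Section \ref{smallm} and for $m\geq s$ in Section \ref{largem}.

Choose a complement to $\Lambda$, and linear equations $y_1,\dots,y_m$ for $\Lambda$. Every $F\in k[E]_l$ has a unique expansion
\begin{equation}\label{expand}
F\equiv F_0+\sum_{i=1}^m y_iF_i\pmod{(y_1,\dots,y_m)^2},
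\end{equation}
with $F_0\in k[\Lambda]_l$ and $F_1,\dots,F_m\in k[\Lambda]_{l-1}$. For $v\in\Lambda$, the jet $\jet_vF$ consists of $\jet_vF_0$ and the values $F_1(v),\dots,F_m(v)$.

\section{Hyperplane section arguments}

The main result of this section is Proposition \ref{rankbound}, which bounds the size of a linear system of small rank along a nondegenerate cone. Call a cone \emph{admissible} if it is irreducible of dimension at least $2$, or is a nonempty finite union of lines.

\subsection{Restriction to a general hyperplane}

For $T\subset k[\Lambda]_d$ and a hyperplane $H=V(x)\subset\Lambda$, let $T|_H$ be the image of $T$ in $k[H]_d$, and let $(T:x)=\{G\in k[\Lambda]_{d-1}\mid xG\in T\}$. Then
\begin{equation}\label{horace}
\codim T=\codim T|_H+\codim (T:x).
\end{equation}

\begin{lemma}\label{section}
Let $C\subset\Lambda$ be an irreducible cone of dimension $s\geq 2$, and $H=V(x)$ a general hyperplane. Then $C\cap H$ is admissible, of dimension $s-1$ and of the same degree as $C$. If $C$ spans $\Lambda$, then $C\cap H$ spans $H$. For every $T\subset k[\Lambda]_d$,
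\[\rk_{C\cap H}(T|_H)\leq\rk_CT\qquad\text{and}\qquad\rk_C(T:x)\leq\rk_CT.\]
\end{lemma}

\begin{proof}
The first assertion is Bertini's theorem, valid in all characteristics \cite[Th\'eor\`eme 6.3]{J}: a general hyperplane section of an integral projective variety is generically reduced, and is irreducible if the variety has dimension at least $2$.

Suppose that $C$ spans $\Lambda$, and let $\nu=\dim\P(\Lambda)$. Any $\nu$ general points of $\P(C)$ span a hyperplane. The resulting rational map $\P(C)^\nu\dashrightarrow\P(\Lambda^*)$ has source of dimension $\nu(s-1)$ and fibers of dimension at most $\nu(s-2)$. It is therefore dominant, which is the second assertion.

The jet of $G|_H$ is a linear function of the jet of $G$, and this gives the first inequality. At a point $v\in C-H$, we have $\jet_v(xG)=0$ if and only if $\jet_vG=0$. This gives the second.
\end{proof}

The following bound is well known; see \cite{Pa} and \cite{T}.

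\begin{lemma}\label{hilbert}
Let $C$ be an admissible cone of dimension $s\geq 1$ spanning a space $\Lambda$ of dimension $s+r$. Then $\HF_C(d)\geq h(s,d)+r\,h(s,d-1)$ for all $d\geq 0$.
\end{lemma}

\begin{proof}
This is clear if $d=0$. It is also clear if $s=1$, because $C$ contains a basis of $\Lambda$. Otherwise, apply (\ref{horace}) to $T=(I_C)_d$ and a general $H$. We have $(T:x)=(I_C)_{d-1}$ and $T|_H\subset (I_{C\cap H})_d$, so the bound follows by induction from Lemma \ref{section} and (\ref{pascal}).
\end{proof}

\subsection{A lower bound on the codimension of a linear system of small rank}

\begin{lemma}\label{quadrics}
Let $C$ be an irreducible cone spanning $\Lambda$, and let $T\subset k[\Lambda]_2$ satisfy $\rk_CT\leq\rho$. If $\ch k=2$, assume that $T$ contains no nonzero square. Then $\dim T\leq\binom{\rho+1}{2}$.
\end{lemma}

\begin{proof}
Sending $G$ to $\beta(v,w)=dG_v(w)$ identifies $T$ with a space of symmetric bilinear forms. For $v\in C$, the space $T(v)=\{\beta(v,\cdot)\mid\beta\in T\}$ has dimension at most $\rho$. We show by induction on $\rho$ that this last property implies the bound.

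We may assume $T\neq 0$. As $C$ spans $\Lambda$, there is $v\in C$ with $T(v)\neq 0$; in particular $\rho\geq 1$. The subspace $T_1=\{\beta\in T\mid\beta(v,\cdot)=0\}$ has codimension at most $\rho$ in $T$. For general $w\in C$, some element of $T(w)$ is nonzero at $v$, whereas all elements of $T_1(w)$ vanish at $v$. So $\dim T_1(w)\leq\rho-1$ for general, and hence for all, $w\in C$. By induction, $\dim T\leq\rho+\binom{\rho}{2}$.
\end{proof}

\begin{proposition}\label{rankbound}
Let $C$ be an admissible cone of dimension $s\geq 1$ spanning a space $\Lambda$ of dimension $s+r$. Let $l\geq 3$ and $0\leq e\leq r$. If $T\subset k[\Lambda]_l$ satisfies $\rk_CT\leq r-e$, then $\codim T$ is at least
\[\mu(s,l):=h(s,l)+r\,h(s,l-1)+\left(re-\binom e2\right)h(s,l-2)+\binom{e+1}{2}h(s,l-3).\]
\end{proposition}

\begin{proof}
We fix $r,e$ and induct on $s+l$. Suppose first that $s=1$. Choose a basis $v_0,\dots,v_r$ of $\Lambda$ inside $C$, with dual coordinates $x_0,\dots,x_r$. The jet of a form at $v_i$ amounts to its coefficients at the $r+1$ monomials $x_i^{l-1}x_0,\dots,x_i^{l-1}x_r$. Since $l\geq 3$, these sets of monomials are disjoint for different $i$ (as in \cite[Lemma 2.1]{Pu}). Each set of coefficients satisfies at least $e+1$ independent linear relations on $T$. Hence $\codim T\geq(r+1)(e+1)=\mu(1,l)$.

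Now let $s\geq 2$, and let $H=V(x)$ be general. By Lemma \ref{section} and induction, $\codim T|_H\geq\mu(s-1,l)$. In view of (\ref{pascal}) and (\ref{horace}), it remains to show that
\[\codim(T:x)\geq\mu(s,l-1).\]
For $l\geq 4$, this again holds by induction. For $l=3$, Lemma \ref{quadrics} gives
\[\codim(T:x)\geq\binom{s+r+1}{2}-\binom{r-e+1}{2}=\mu(s,2),\]
once we check that in characteristic $2$ the space $(T:x)$ contains no nonzero square for general $x$.

If that were false, there would be a basis $x_1,\dots,x_{s+r}$ of $\Lambda^*$ and nonzero linear forms $z_i$ with $x_iz_i^2\in T$. Choose $v\in C$ at which no $z_i$ vanishes. The differentials $d(x_iz_i^2)_v=z_i(v)^2\,dx_i$ are linearly independent, so $\rk_vT\geq s+r>r$, a contradiction.
\end{proof}

\section{The case of small codimension $m$}\label{smallm}

This is the only part of the proof of Proposition \ref{key} that uses primitivity. We regard an $m$-tuple $\phi\in(k[\Lambda]_d)^m$ as a map $\Lambda\to k^m$.

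\begin{lemma}\label{rigid}
Let $\dim\Lambda=s+r$, let $D\subset\Lambda$ be a cone, and let $d\geq 1$. Let $Z\subset(k[\Lambda]_d)^m$ be a constructible set such that for each $\phi\in Z$:
\begin{itemize}
\item[(i)] $D\cap\phi^{-1}(0)$ has an $s$-dimensional irreducible component spanning $\Lambda$;
\item[(ii)] $\dim(D\cap\phi^{-1}(a))\leq s-1$ for all $a\in k^m-\{0\}$.
\end{itemize}
Then $\codim Z\geq m\,h(s,d)$.
\end{lemma}

\begin{proof}
We may assume that $Z$ is irreducible and locally closed, and that
\[\Omega=\{(\phi,w)\in Z\times D\mid\phi(w)=0\}\]
is flat over $Z$. Fix $\phi\in Z$ and a component $C$ as in (i). Consider the locally closed set
\[R=\{(w_0,\dots,w_r)\in D^{r+1}\mid\phi(w_0)=\dots=\phi(w_r)\neq 0\}.\]
Projecting to $w_0$ and using (ii), we get
\[\dim R\leq(s+r)+r(s-1)=s(r+1)=\dim C^{r+1}.\]
The set $R$ is disjoint from $C^{r+1}$, and $\overline R-R$ has dimension less than $s(r+1)$. So a general point $(v_0,\dots,v_r)\in C^{r+1}$ satisfies
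\begin{equation}\label{outside}
(v_0,\dots,v_r)\notin\overline R.
\end{equation}

By generality, each $v_i$ is a smooth point of $C$ lying on no other component of $D\cap\phi^{-1}(0)$. Since $C$ spans $\Lambda$, we may also assume that for each $i$ the other $r$ points give a basis of $\Lambda/T_{v_i}C$. Let $K$ be the span of $v_1-v_0,\dots,v_r-v_0$; it contains all differences of the $v_i$. As $C$ is a cone, $v_i\in T_{v_i}C$, and it follows that $\Lambda=K\oplus T_{v_i}C$ for every $i$. Let
\[\pi\colon\Lambda\to A:=\Lambda/K\]
be the projection. Then $\dim A=s$, the $v_i$ all have the same image in $A$, and each $v_i$ is isolated in its fiber of $D\cap\phi^{-1}(0)\to A$.

The tuples $a\circ\pi$, with $a\in(k[A]_d)^m$, form a linear space $W$ of dimension $m\,h(s,d)$. Suppose that $\codim Z<\dim W$. Then $Z\cap(\phi+W)$ has positive dimension at $\phi$. So there are a smooth irreducible curve $B$, a point $\tau_0\in B$, and a nonconstant morphism
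\[B\to Z,\qquad\tau\mapsto\phi+a_\tau\circ\pi,\qquad a_{\tau_0}=0.\]
The pullback of $\Omega$ is
\[\Omega_B=\{(\tau,w)\in B\times D\mid\phi(w)=-a_\tau(\pi w)\}.\]
Let $\Gamma$ be an irreducible component of $\Omega_B$ containing $\{\tau_0\}\times C$. By flatness, $\Gamma$ dominates $B$, so $\dim\Gamma\geq s+1$.

Map $\Gamma$ to $B\times A$ by $(\tau,w)\mapsto(\tau,\pi w)$. The target is smooth of dimension $s+1$. Hence the $(r+1)$-fold fiber power of $\Gamma$ over $B\times A$ is locally cut out of $\Gamma^{r+1}$ by $r(s+1)$ equations, and all its components have dimension at least $s+1$. Let $\Theta$ be a component through $(\tau_0,v_0,\dots,v_r)$. This point is isolated in its fiber over $B\times A$, so $\Theta$ dominates $B\times A$.

The map $(\tau,x)\mapsto a_\tau(x)$ is not identically zero on $B\times A$. Therefore, at a general point $(\tau,w_0,\dots,w_r)$ of $\Theta$, the common value $\phi(w_i)=-a_\tau(\pi w_0)$ is nonzero; that is, $(w_0,\dots,w_r)\in R$. As $\Theta$ is irreducible, this contradicts (\ref{outside}).
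\end{proof}

\begin{corollary}\label{smallcor}
We have $\codim P_\Lambda\geq h_0+ch_1$. In particular, (\ref{goal}) holds when $m<s$.
\end{corollary}

\begin{proof}
Use the expansion (\ref{expand}). For $F\in P_\Lambda$, the form $F_0$ is singular along an irreducible cone of codimension $r$ that spans $\Lambda$. By Lemma \ref{tangent} (applied in $k[\Lambda]_l$) and Proposition \ref{rankbound} with $e=0$, the forms $F_0$ that occur have codimension at least $h_0+rh_1$ in $k[\Lambda]_l$.

Fix $F_0$ and put $D=\Sigma(F_0)$. We check that the tuples $\phi=(F_1,\dots,F_m)$ that occur with this $F_0$ satisfy the hypotheses of Lemma \ref{rigid}. Condition (i) holds because $D\cap\phi^{-1}(0)=\Sigma(F)\cap\Lambda$. For (ii), let $a\neq 0$ and $H=V(\sum a_iy_i)\supset\Lambda$. If $v\in D$ and $\phi(v)\in ka$, then $F(v)=0$ and $dF_v=\sum F_i(v)\,dy_i$ vanishes on $H$. Thus
\[D\cap\phi^{-1}(ka)\subset\Sigma(F|_H),\]
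and the right side has dimension at most $s$ since $F$ is primitive. The fibers of $\phi|_D$ over the nonzero points of the line $ka$ are isomorphic by scaling, so each has dimension at most $s-1$.

By Lemma \ref{rigid}, these tuples have codimension at least $mh_1$. Adding the two bounds gives the result.
\end{proof}

\section{The case of large codimension $m$}\label{largem}

\begin{lemma}\label{largelem}
Inequality (\ref{goal}) holds when $m\geq s$.
\end{lemma}

\begin{proof}
Let $Z\subset P_\Lambda$ be irreducible and locally closed, let $F\in Z$ be general, and put $T=T_FZ$. Let $C$ be an $s$-dimensional component of $\Sigma(F)$ spanning $\Lambda$. By Lemma \ref{tangent}, $\rk_CT\leq r$.

Let $T'\subset k[\Lambda]_l$ and $T''\subset(I_\Lambda)_l$ be the image and the kernel of restriction to $\Lambda$ on $T$. Then
\[\codim Z=\codim_{k[\Lambda]_l}T'+\codim_{(I_\Lambda)_l}T''.\]
Put $e=\rk_CT''$. In the notation (\ref{expand}), the jet of $G\in T''$ at $v\in C$ is just $(G_1(v),\dots,G_m(v))$. So $e\leq\min(r,m)$.

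The kernel of the surjection $\jet_v(T)\to\jet_v(T')$ contains $\jet_v(T'')$. Taking $v\in C$ general, we get $\rk_CT'\leq r-e$. By Proposition \ref{rankbound},
\[\codim_{k[\Lambda]_l} T'\geq h_0+rh_1+\left(re-\binom e2\right)h_2+\binom{e+1}{2}h_3.\]

The vectors $(G_1,\dots,G_m)|_C$, for $G\in T''$, span an $e$-dimensional subspace of $k(C)^m$ over the function field $k(C)$. After renumbering the $y_i$, this subspace meets $k(C)^{m-e}\oplus 0$ only in $0$. So a form $\sum_{i\leq m-e}y_iG_i$, with $G_i\in k[\Lambda]_{l-1}$, can lie in $T''$ only if all the $G_i$ vanish on $C$. By Lemma \ref{hilbert},
\[\codim_{(I_\Lambda)_l}T''\geq(m-e)\HF_C(l-1)\geq(m-e)(h_1+rh_2).\]

Since $l\geq 3$, we have $h_1=\frac{s+l-2}{l-1}h_2\leq\frac{s+1}{2}h_2$, as well as $h_2\geq s\geq 2$ and $h_3\geq 1$. Adding the two bounds, we obtain
\begin{align*}
\codim Z-h_0-ch_1&\geq-eh_1+\left(rm-\binom e2\right)h_2+\binom{e+1}{2}h_3\\
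&\geq\left(rm-\frac{e(e+s)}{2}\right)h_2+\binom{e+1}{2}.
\end{align*}
If $e=0$, this is $rmh_2>r(m-s)$. If $e\geq 1$, then $e(e+s)\leq r(m+s)$ shows that it is at least $\frac{r(m-s)}{2}h_2+1>r(m-s)$.
\end{proof}

Corollary \ref{smallcor} and Lemma \ref{largelem} together prove Proposition \ref{key}.

\section{Proof of the main theorem}

We first deduce Theorem \ref{main} from Proposition \ref{key}. We then prove Corollary \ref{ranges} and Theorem \ref{second}.

\subsection{Reduction to primitive forms and the end of the proof}

\begin{lemma}\label{unimodal}
If $0<j<J$, then $\delta_j>\min(\delta_0,\delta_J)$.
\end{lemma}

\begin{proof}
For $0\leq j<J$, put $t=s+j$, $u=c-2j$, and $g=h(t+1,l-2)\geq t+1\geq 3$. Using (\ref{pascal}) and $h(t+1,l-1)=(1+\frac{t}{l-1})g$, we find
\begin{equation}\label{diff}
\delta_{j+1}-\delta_j=ug-h(t+1,l-1)+2t-2u-s+3=(g-2)(\omega_j+\varepsilon_j),
\end{equation}
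where
\[\omega_j=u-1-\frac{t}{l-1},\qquad\varepsilon_j=\frac{1}{g-2}\left(\frac{2t(l-2)}{l-1}-s+1\right).\]
We have $0<\varepsilon_j\leq 2$. Indeed, $\varepsilon_j=(t-s+1)/(t-1)$ if $l=3$, and $g-2\geq t$ if $l\geq 4$. Since $\omega_{j+1}<\omega_j-2$, the sequence $\omega_j+\varepsilon_j$ is strictly decreasing.

Now let $0<j<J$. If $\delta_j>\delta_{j-1}$, then all earlier differences are positive, and $\delta_j>\delta_0$. Otherwise all later differences are negative, and $\delta_j>\delta_J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $[F]\in X$ and $\sigma=\dim\Sigma(F)\geq s$. Among the linear subspaces $M\subset E$ with
\[\dim\Sigma(F|_M)=\sigma+\codim_EM,\]
which include $E$ itself, choose one of largest codimension $j$. By (\ref{jump}), $F|_M$ is primitive. Also $\sigma+j\leq N-j$, so $j\leq J$.

If $\Sigma(F|_M)$ contains a linear space of dimension $\sigma+j$, then it contains one of dimension $s+j$, and $[F]\in Y_j$. Otherwise, Proposition \ref{key} applies to $F|_M$. The subspace $M$ moves in a Grassmannian of dimension $j(N-j)$. So for given $\sigma$ and $j$, the forms $F$ of this second kind lie in a closed set of codimension greater than
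\[\alpha(N-j,\sigma+j)-j(N-j),\]
which is at least $\delta_j$ by (\ref{monotone}).

There are finitely many pairs $(\sigma,j)$. Hence $X-\bigcup_jY_j$ lies in a closed set of codimension greater than $\min_j\delta_j$. The theorem now follows from Lemmas \ref{Yj} and \ref{unimodal}.
\end{proof}

\subsection{Comparison of the two candidates}

\begin{proof}[Proof of Corollary \ref{ranges}]
Define
\[\psi(j)=h(s+j,l)-h_0-2jh_1+j(s-j).\]
Then
\[\delta_j-\delta_0=\psi(j)+(c-2j)\bigl(h(s+j,l-1)-h_1-2j\bigr)\geq\psi(j),\]
because $h(s+j,l-1)-h_1=\sum_{i=1}^jh(s+i,l-2)\geq 2j$. We have $\psi(0)=0$, and the second differences $h(s+j+2,l-2)-2$ of $\psi$ are positive. So once $\psi$ is positive, it stays positive. Moreover,
\[\psi(1)=\frac{l-1-s}{s}\,h_1+s-1.\]

a) We may assume $J\geq 1$, and it suffices to show that $\psi(J)>0$. If $l\geq b+2=s+1$, then already $\psi(1)>0$. Suppose instead that $3\leq l\leq s$ and $n\geq 3b$, so that $J\geq s-1$. The identity $h(s+j,l)=\sum_ih(j,i)h_i$ gives
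\[\psi(s-1)\geq(s-1)\left(\frac s2h_2-h_1+1\right)+\binom{s+1}{3}h_3.\]
For $l=3$, the right side is $(s-1)(s^2-2s+6)/6>0$. For $4\leq l\leq s$, it is positive because $h_1\leq\frac{s+2}{3}h_2\leq\frac s2h_2$.

b) Here $c=2$, $J=1$, $l\leq s$, and $\delta_1-\delta_0=\psi(1)$. For $l=3$, we get $\psi(1)=s(3-s)/2$, which is zero for $s=3$ and negative for $s>3$. For $l\geq 4$, we have $h_1/s\geq(s+1)(s+2)/6>s-1$, so $\psi(1)<0$.

c) The hypothesis gives $\omega_j\leq c-1-\frac{s}{l-1}<-2$ for all $j$, so all the differences (\ref{diff}) are negative.
\end{proof}

\subsection{The second largest component}

We need a variant of Proposition \ref{rankbound} that depends on the degree of the cone instead of its span.

\begin{lemma}\label{degree}
Let $C\subset E$ be an admissible cone of dimension $s\geq 1$, codimension $c$, and degree at least $d\geq1$. Let $l\geq 0$ and $\kappa\geq 1$. If $T\subset k[E]_l$ satisfies $\rk_CT\leq c+1-\kappa$, then
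\[\codim T\geq\kappa\,d\;h(s,l-2d+1).\]
\end{lemma}

\begin{proof}
There is nothing to prove if $l<2d-1$. Suppose that $l\geq 2d-1$ and $s=1$, and choose $d$ distinct points of $\P(C)\subset\P^c$. The jets at these points can be prescribed independently: to isolate one point, multiply by the squares of $d-1$ linear forms, each vanishing at one of the other points but not at the chosen one. Each point imposes at least $\kappa$ conditions on $T$, so $\codim T\geq\kappa d$. The general case follows by induction from (\ref{pascal}), (\ref{horace}) and Lemma \ref{section}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Put $\lambda=l^b/b!$. All implied constants below are computable and depend only on $n$ and $b$.

An irreducible $s$-dimensional cone $C$ of degree $2$ is a complete intersection of a quadric and $c-1$ hyperplanes. The ideal $I_C^2$ is therefore unmixed, and the forms of degree $l$ singular along $C$ are those in $(I_C^2)_l$ (see also \cite[Section 7.3]{S}). This space has codimension
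\[\HF_C(l)+(c-1)\HF_C(l-1)+\HF_C(l-2),\]
which does not depend on $C$. These cones form an irreducible family, so $X^2$ is irreducible, and
\[\codim X^2=(2c+2)\lambda+O(l^{b-1}).\]
For $l\geq 5$, the space $(I_C^2)_l$ has rank $N$ outside $C$. Its general member then has $\Sigma(F)=C$, so $X^2\not\subset X^1$.

Let $Z$ be a component of $X$ not contained in $X^1\cup X^2$. For $[F]$ in a dense open subset of $Z$, Lemma \ref{tangent} applies with $\Lambda=E$, and $\Sigma(F)$ contains an irreducible $s$-dimensional cone $C$ of degree at least $3$. If $\deg C\geq 2c+3$ for some such $F$ and $C$, then Lemma \ref{degree} with $\kappa=1$ gives
\begin{equation}\label{third}
\codim Z\geq(2c+3)\lambda-O(l^{b-1}).
\end{equation}

Otherwise, $3\leq\deg C\leq 2c+2$ throughout. By \cite[Lemma 3.4]{S}, the integral $b$-dimensional subvarieties of $\P^n$ of degree $d$ form a family of dimension at most $(n+1)\bigl(\binom{d+n}{n}-1\bigr)$, so these cones depend on $O(1)$ parameters. By Lemma \ref{degree} with $\kappa=c+1$ and $d=3$, being singular along one of them imposes at least $3(c+1)h(s,l-5)$ conditions. So (\ref{third}) holds in this case too.

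Finally, $\codim X^1=(c+1)\lambda+O(l^{b-1})$. Hence, for $l\geq l_0(n,b)$, every such $Z$ satisfies $\dim Z<\dim X^2<\dim X^1$. Since $X^2\not\subset X^1$, it follows that $X^2$ is a component of $X$, and the only one of second largest dimension.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Hi} A. Hirschowitz, \emph{La m\'ethode d'Horace pour l'interpolation \`a plusieurs variables}, Manuscripta Math. 50 (1985), 337--388.

\bibitem{J} J.-P. Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Progress in Mathematics 42, Birkh\"auser, 1983.

\bibitem{Pa} E. Park, \emph{On hypersurfaces containing projective varieties}, Forum Math. 27 (2015), 843--875.

\bibitem{Po} B. Poonen, \emph{Bertini theorems over finite fields}, Ann. of Math. 160 (2004), 1099--1127.

\bibitem{Pu} A. V. Pukhlikov, \emph{Factorial hypersurfaces}, arXiv:1609.00956.

\bibitem{S} K. Slavov, \emph{The moduli space of hypersurfaces whose singular locus has high dimension}, Math. Z. 279 (2015), 139--162; arXiv:1208.1118.

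\bibitem{T} D. Tseng, \emph{Collections of hypersurfaces containing a curve}, Int. Math. Res. Not. (2020); arXiv:1702.06517.

\end{thebibliography}

\end{document}
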